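\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\flip}{\mathsf{flip}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Velocities and Phase Diagrams with Two Memory Channels]{The Possible Velocities and Phase Diagrams of\\ Elephant Random Walks with Two Memory Channels}
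\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elephant random walk with $m$ memory channels recalls $m$ random past steps, each correctly with probability $p$, and chooses its next step by a fixed rule. For one particular rule, a second channel is known to create a ballistic phase. We determine which velocities can arise from an arbitrary rule with finitely many possible steps. If a failed channel returns nothing, there is a sharp threshold at $p=1/m$. Below it the velocity is deterministic and analytic in $p$. Above it, a family of probability laws occurs as the family of laws of the velocity if and only if it is of Baire class one in $p$ and satisfies an explicit support condition. For the sign-reversing channels of Saha, the analogous classification holds on all of $(0,1)$, and every partition of $(0,1)$ into three $F_\sigma$ sets occurs as the diffusive, superdiffusive and ballistic phases of a two-channel walk. We also prove that recurrence and the law of large numbers are undecidable for two-channel walks, as is almost sure convergence for urns with two drawings.
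\end{abstract}

\maketitle

\section{Introduction}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is a standard model for the effect of long memory on diffusion. At each time the walker recalls one uniformly chosen past step, repeats it with probability $p$, and reverses it otherwise. The walk passes from diffusive to superdiffusive behavior at $p=3/4$, and its velocity is zero for all $p<1$; see \cite{BB,Bercu}.

Saha \cite{Saha} gave the walker several memory channels. In the two-channel version, two past steps are recalled independently, each is reversed with probability $1-p$, and the next step is the sign of their sum. Maulik, Roy and Sadhukhan \cite{MRS} proved that the velocity of this walk is zero for $p<7/8$ and is $\pm c_p$ for $p>7/8$, where
\begin{equation}\label{eq:cp}
c_p=\frac{\sqrt{(4p-3)(8p-7)}}{(2p-1)^2}.
\end{equation}
They also found that the fluctuations change their nature at three values of $p$. Ngoc \cite{Ngoc} then treated $p=7/8$ and showed that the walk is recurrent exactly when $p\le 11/16$. Other ways of combining several recalled steps are studied in \cite{Franchini,PR}.

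These results concern specific families of rules, and they leave open what a second channel can do in general. With one channel and finitely many possible steps, the walk is a classical P\'olya urn, whose behavior is read off from a matrix \cite{AK,Janson}. With two channels it is an urn with two drawings. The general convergence theorems for such processes need either information about a nonlinear drift \cite{LMS,GERW} or a contraction property \cite{MS}. As Mailler and Steiner \cite{MS} point out, hypotheses of the first kind are hard to check, and the second is restrictive. One would like to know which limits and phase diagrams are possible, and to have a criterion that finds them from the rule.

In this paper we classify the possible velocities exactly, and we show that no such criterion exists. We consider both the \emph{reversing} channels of \cite{Saha,MRS} and \emph{forgetful} channels, which return nothing when they fail. For $m$ forgetful channels and $p<1/m$, every rule has a deterministic velocity, analytic in $p$ (Theorem~\ref{thm:weak}). For $p>1/m$, the only constraints on the law of the velocity are a bound on its support and that it be a pointwise limit of continuous functions of $p$ (Theorem~\ref{thm:class}). For reversing channels the corresponding statement holds on all of $(0,1)$. For example, there is a two-channel walk that is ballistic precisely when $p$ is rational. The diffusive, superdiffusive and ballistic phases, and the superdiffusive exponent, can be prescribed with similar freedom (Theorem~\ref{thm:phase}). Finally, for rules with rational probabilities, no algorithm decides recurrence or the validity of the law of large numbers (Theorems~\ref{thm:undec} and~\ref{thm:urn}).

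The proofs show that a two-channel walk can carry out an arbitrary computation with probability one. The main difficulty is that the walk starts from two steps, so that its early history is dominated by noise. We therefore cannot choose the initial condition of the mean differential equation. Instead, we use the noise to start a slow oscillation. This oscillation restarts the computation infinitely often, and lets it run longer each time.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:related} gives the consequence for urns and discusses related constructions. Section~\ref{sec:sa} develops the stochastic approximation tools and the construction, and Section~\ref{sec:proofs} proves the theorems.

\section{The Model and Main Results}\label{sec:model}

\subsection{Random Walks with Several Memory Channels}

Fix $m\ge1$ and a blank symbol $\partial$. A \emph{rule} consists of a finite set $A\subset\Z$ of steps, a law for the first two steps $(X_1,X_2)\in A^2$, and a probability law $R(y)$ on $A$ for each $y\in(A\cup(-A)\cup\{\partial\})^m$. The rule does not depend on the memory parameter $p\in(0,1)$.

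At time $n+1\ge3$, each of the $m$ channels independently picks a uniform index $U\in\{1,\dots,n\}$ and returns $X_U$ with probability $p$. With probability $1-p$, a \emph{forgetful} channel returns $\partial$, and a \emph{reversing} channel returns $-X_U$. If $y$ is the vector of returned values, then $X_{n+1}$ is drawn from $R(y)$. The position is $S_n=X_1+\dots+X_n$.

The walk of \cite{Saha,MRS} has two reversing channels, $A=\{-1,0,1\}$ and $R(y)=\delta_{\sgn(y_1+y_2)}$. One forgetful channel with $R(a)=\delta_a$ for $a\in A$ gives the step-reinforced random walk. If moreover $R(\partial)$ is a fair sign, this is the classical elephant dynamics with parameter $(1+p)/2$ \cite{Kursten}.

A rule is \emph{rational} if all its probabilities are rational. It is \emph{symmetric} if it is invariant under changing the sign of all steps. If $S_n/n$ converges almost surely, its limit $\Lambda_p$ is the \emph{velocity}, and the walk is \emph{ballistic} if $\Lambda_p\neq0$ almost surely. The walk is \emph{recurrent} (respectively, \emph{transient}) if it almost surely visits $0$ infinitely (respectively, finitely) often.

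\begin{definition}
Let $I$ be an interval. A family $(\mu_p)_{p\in I}$ of probability laws on $\R$ is \emph{realized} by a rule if, for every $p\in I$, the velocity exists and has law $\mu_p$. The family is of \emph{Baire class one} if there are weakly continuous families $(\mu_{l,p})_{p\in I}$, $l\ge1$, such that $\mu_{l,p}\to\mu_p$ weakly for every $p\in I$.
\end{definition}

Similarly, a real function on $I$ is of Baire class one if it is a pointwise limit of continuous functions. This holds if and only if the preimage of each open set is an $F_\sigma$ set, that is, a countable union of closed sets \cite[Section~24]{Kechris}.

\subsection{Main Results}

The first result is elementary and in the spirit of the contraction theorem of \cite{MS}. It shows that the threshold in the theorem after it is sharp.

\begin{theorem}[Weak memory]\label{thm:weak}
Consider any rule with $m$ forgetful channels. For $p\le1/m$ the velocity exists and is a constant $v(p)$. The function $v$ is semialgebraic, and it is real analytic on $(0,1/m)$. If $m=1$, it is a rational function.
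\end{theorem}

\begin{theorem}[Classification of velocities]\label{thm:class}
Let $m\ge2$.
\begin{enumerate}
\item[a)] A family $(\mu_p)_{1/m<p<1}$ is realized by a rule with $m$ forgetful channels if and only if it is of Baire class one and there are $v_0\in\R$ and $K<\infty$ with
\begin{equation}\label{eq:support}
\supp\mu_p\subset\bigl[v_0-K(mp-1),\ v_0+K(mp-1)\bigr]\qquad\text{for all }p.
\end{equation}
\item[b)] A family $(\mu_p)_{0<p<1}$ is realized by a rule with $m$ reversing channels if and only if it is of Baire class one and all $\mu_p$ are supported in a common bounded interval.
\end{enumerate}
In both cases the rule can be chosen with $|A|$ at most an absolute constant.
\end{theorem}

Thus every compactly supported law is the law of the velocity of a two-channel walk. Also, three or more reversing channels realize nothing that two do not.

\begin{corollary}\label{cor}
Let $m\ge2$, and let $I=(1/m,1)$ for forgetful channels and $I=(0,1)$ for reversing channels. The sets $\{p\in I:\mu_p\ne\delta_0\}$ arising from realized families are exactly the $F_\sigma$ subsets of $I$. Each of them arises with a deterministic velocity.
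\end{corollary}

The next result prescribes all three regimes at once.

\begin{theorem}[Arbitrary phase diagrams]\label{thm:phase}
Let $m\ge2$, and let $I=(3/4,1)$ for forgetful channels and $I=(0,1)$ for reversing channels. Let $\kappa:I\to[0,1]$ be of Baire class one, and suppose that $\{\kappa=1\}$ is an $F_\sigma$ set. Then there is a rule such that, for every $p\in I$:
\begin{enumerate}
\item[a)] if $\kappa(p)<1/2$, then $S_n/\sqrt n$ converges in law to a nondegenerate centered Gaussian, and the walk is recurrent;
\item[b)] if $1/2<\kappa(p)<1$, then $\log|S_n|/\log n\to\kappa(p)$ almost surely, and the walk is transient;
\item[c)] if $\kappa(p)=1$, then the walk is ballistic.
\end{enumerate}
In particular, every partition of $I$ into three $F_\sigma$ sets is the partition into the diffusive, superdiffusive and ballistic phases of some rule.
\end{theorem}

For reversing channels, the rules that we construct for these theorems have $A\cap(-A)=\emptyset$, so that a reversal can be detected. The rule of \cite{Saha,MRS} is symmetric. Symmetry does not restore regularity: the function $c_p$ in \eqref{eq:cp} can be replaced by essentially any other.

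\begin{theorem}[Symmetric rules]\label{thm:sym}
Let $v:(7/8,1)\to\R$ be of Baire class one, with $v(p)/c_p$ bounded. Then a symmetric rule with two reversing channels realizes the family $\frac12(\delta_{v(p)}+\delta_{-v(p)})$, $7/8<p<1$.
\end{theorem}

We now fix $p$ and consider rational rules, which have finite descriptions. A real number is \emph{limit-computable} if it is the limit of a computable sequence of rationals. Such a number need not be computable.

\begin{theorem}[Undecidability]\label{thm:undec}
Fix $m\ge2$ forgetful channels and a rational $p\in(1/m,1)$.
\begin{enumerate}
\item[a)] A real number is the deterministic velocity of some rational rule if and only if it is limit-computable.
\item[b)] No algorithm decides, given a rational rule, whether $S_n/n$ converges almost surely.
\item[c)] If $p>3/4$, no algorithm decides, given a rational rule, whether the walk is recurrent. This remains so if the walk is promised to be either diffusive and recurrent, or ballistic.
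\end{enumerate}
For reversing channels, all three statements hold for every rational $p\in(0,1)$.
\end{theorem}

\begin{remark}
Our rules are large and specially built, and many of their transition probabilities vanish. The theorems make no claim about generic rules. We do not know whether they persist when all $R(y)$ have full support, nor the least size of $A$ that suffices in Theorem~\ref{thm:class}. Theorem~\ref{thm:phase} does not cover $\kappa(p)=1/2$, and it does not describe $\operatorname{Var}(S_n)$, which may be governed by rare events.
\end{remark}

\section{Related Stochastic Processes}\label{sec:related}

\subsection{Urns with Two Drawings}

Consider the scheme of \cite[Section~3.1]{MRS} with an arbitrary finite set of colors. At each time two balls are drawn with replacement, and one ball is added, whose color has a law that depends on the ordered pair of drawn colors. The \emph{composition} is the vector of the proportions of the colors. It is known that the composition need not converge \cite{LL}. The following theorem rules out any algorithmically checkable necessary and sufficient condition.

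\begin{theorem}[Convergence of urns]\label{thm:urn}
No algorithm decides, given an urn with two drawings and rational replacement probabilities, together with its initial content, whether the composition converges almost surely. This remains so if the probability of convergence is promised to be $0$ or $1$.
\end{theorem}

\subsection{Population Protocols and Analog Computation}

Polynomial differential equations can simulate Turing machines, also under the sign constraints of chemical kinetics \cite{FLBP}, and their stability is undecidable \cite{Korda,SLL}. Closest to our setting are the large-population protocols of \cite{BFK,HH}. Their limiting proportions are the algebraic numbers in $[0,1]$ if the mean equation has finitely many equilibria \cite{BFK}, and they include transcendental numbers otherwise \cite{HH}. There the population size tends to infinity first, and in \cite{HH} the initial proportions are prescribed. Neither is possible for an urn that grows from two balls.

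Several ingredients of our construction come from this literature. Iterating a map with two alternating banks of variables goes back to Branicky \cite{Branicky}. Storing an infinite program in the digits of one real number is due to Siegelmann and Sontag \cite{SS}. Restarting a computation infinitely often, in order to reach all limit-computable objects, is used for stochastic reaction networks in \cite{CDS} and for cellular automata in \cite{HS}. Uncomputable phase diagrams are known for quantum spin systems \cite{BCW}.

\section{Stochastic Approximation and Computation}\label{sec:sa}

\subsection{Linear Recursions}

The next lemma is the only place where we need the noise to be present. Part (ii) uses the anti-concentration argument familiar from \cite{Pemantle}, and a relative of part (i) appears in \cite{Ngoc}.

\begin{lemma}\label{lem:linear}
Let $(\xi_k)$ and $(a_k)$ be bounded complex sequences adapted to $(\F_k)$. Put $Z_k=\xi_1+\dots+\xi_k$, and suppose that $\E(\xi_{k+1}\mid\F_k)=a_kZ_k/k$ for $k\ge2$. Assume either
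\begin{enumerate}
\item[(i)] $\xi_k\in\{0,1\}$ for all $k$, and $Z_2\ge1$; or
\item[(ii)] $|\xi_k|=1$ and $|a_k|\le1$ for all $k$, and $\liminf\re a_k>\alpha$ almost surely, for a constant $\alpha>1/2$.
\end{enumerate}
Then
\[
\frac{Z_k}{k}\exp\Bigl(\sum_{j=2}^{k-1}\frac{1-a_j}{j+1}\Bigr)
\]
converges almost surely to a finite nonzero limit.
\end{lemma}

\begin{proof}
(i) The martingale $\sum_{j=2}^{k-1}(\xi_{j+1}/Z_j-a_j/j)$ is bounded in $L^2$, because $\sum_j\xi_{j+1}/Z_j^2\le\sum_{z\ge1}z^{-2}$. The sum $\sum_{j=2}^{k-1}\xi_{j+1}/Z_j=\sum_{z=Z_2}^{Z_k-1}1/z$ differs from $\log Z_k$ by a convergent sequence. Hence $\log Z_k-\sum_{j=2}^{k-1}a_j/j$ converges, which is the claim.

(ii) Let $P_k=\prod_{j=2}^{k-1}(1+a_j/j)$, so that $2P_k/k=\prod_{j=2}^{k-1}(1-\frac{1-a_j}{j+1})$. It suffices to show that the martingale $M_k=Z_k/P_k$ has a nonzero limit. Its increments $(\xi_{k+1}-a_kZ_k/k)/P_{k+1}$ have the predictable bound $2/|P_{k+1}|$, which is almost surely $O(k^{-\alpha})$. So $M_k$ has a limit $M_\infty$.

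Fix $n\ge2$, and let $\tau$ be the first $k\ge n$ with $\re a_k<\alpha$ or $|Z_k|>k/2$. For $n\le k<\tau$ put $D_{k+1}=n^{-1/2}P_n(M_{k+1}-M_k)$, and note that
\[
\Bigl(\frac{k+1}{n}\Bigr)^{\alpha}\le\Bigl|\frac{P_{k+1}}{P_n}\Bigr|\le\frac{k+1}{n}.
\]
For $k\ge\tau$ put $D_{k+1}=\pm\sqrt n/(k+1)$, with independent fair signs. These are martingale differences with $|D_{k+1}|\le2n^{\alpha-1/2}(k+1)^{-\alpha}$ and with conditional variance at least $\frac34n/(k+1)^2$. Given $\F_n$, their sum $D$ therefore has mean zero, variance at least $1/2$, and, by Burkholder's inequality, fourth moment at most $C=C(\alpha)$. By the Cauchy--Schwarz inequality, for every $\F_n$-measurable $y$,
\[
\Prob(D\ne y\mid\F_n)\ge\frac{(1/2+|y|^2)^2}{8(C+|y|^4)}\ge\delta,
\]
where $\delta>0$ depends only on $\alpha$. Taking $y=-Z_n/\sqrt n$ gives $\Prob(M_\infty=0,\ \tau=\infty\mid\F_n)\le1-\delta$.

Let $E_N$ be the event that $M_\infty=0$ and that $\re a_k\ge\alpha$ and $|Z_k|\le k/2$ for all $k\ge N$. We have shown that $\Prob(E_N\mid\F_n)\le1-\delta$ for $n\ge N$, so $\Prob(E_N)=0$ by L\'evy's zero--one law. Since $|P_k|\le k$, the event $\{M_\infty=0\}$ is almost surely contained in $\bigcup_NE_N$.
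\end{proof}

\subsection{Circuits}

Let $\mathcal B$ be a finite set, whose elements we call \emph{bits}. A \emph{word} is an element of $\{0,1\}^{\mathcal B}$. One bit is called the \emph{input}. A \emph{circuit} specifies two initial words and, for every other bit $x$, a function $\Phi_x:[0,1]^{\mathcal B}\times[0,1]^{\mathcal B}\to[0,1]$ that is affine in each of its two vector arguments.

Let $r_k\in(0,1]$, $k\ge2$, be deterministic, with $\sum r_k/k=\infty$. A \emph{run} of the circuit is a sequence of words that starts with the initial ones and continues as follows. To form word $k+1$, draw two words $y,\hat y$ independently and uniformly from the first $k$. With probability $r_k$ the update is \emph{active}, and each non-input bit $x$ is independently set to $1$ with probability $\Phi_x(y,\hat y)$ and to $0$ otherwise. With probability $1-r_k$ these bits are copied from $y$. The input bit may be set in any adapted way.

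Write $x_k$ for the average of bit $x$ over the first $k$ words, and $\boldsymbol x_k$ for the vector of all these averages. Since $y$ and $\hat y$ are independent, each non-input bit satisfies
\begin{equation}\label{eq:sa}
x_{k+1}=x_k+\frac{r_k\bigl(\Phi_x(\boldsymbol x_k,\boldsymbol x_k)-x_k\bigr)+e_{k+1}}{k+1},
\end{equation}
with bounded martingale differences $e_{k+1}$. Put $t_k=\sum_{j=2}^{k-1}r_j/(j+1)$. Then $t_k\le\log k$ and $t_k\to\infty$.

\begin{lemma}\label{lem:ode}
Almost surely, each bit $x$ has an associated locally Lipschitz function $x(t)$, its \emph{signal}, such that $x(t)=x_k+O(k^{-1/3})$ for $t\in[t_k,t_{k+1}]$. For non-input bits and almost every $t$,
\[
x'(t)=\Phi_x(\boldsymbol x(t),\boldsymbol x(t))-x(t)+O(e^{-t/3}).
\]
Moreover, $\int_0^{t_k}x(t)\,dt-\sum_{j=2}^{k-1}r_jx_j/(j+1)$ converges.
\end{lemma}

\begin{proof}
The series $\sum j^{1/3}e_{j+1}/(j+1)$ converges almost surely. By summation by parts, $\sum_{j\ge k}e_{j+1}/(j+1)=O(k^{-1/3})$. Let $x(t_k)$ be $x_k$ plus this tail, and interpolate linearly. By \eqref{eq:sa}, the slope on $(t_k,t_{k+1})$ is exactly $\Phi_x(\boldsymbol x_k,\boldsymbol x_k)-x_k$. For the input, interpolate $x_k$ itself. The claims follow.
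\end{proof}

The same proof applies to any recursion of the form \eqref{eq:sa} with a Lipschitz drift. Until the end of Section~\ref{sec:emul} we argue on a fixed realization, for large $t$. Implied constants may depend on the realization, but not on time. Signals leave $[0,1]$ by at most $O(e^{-t/3})$, and we absorb the resulting errors without comment.

We use five kinds of components. In the table, $g,g_\pm,h,u$ are other bits or constants, a hat denotes the value in the second word $\hat y$, and $x\vee g=x+g-xg$. The equations hold up to $O(e^{-t/3})$.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Component & $\Phi$ & Equation\\
\midrule
gate & $f(g,\hat h)$ & $x'=f(g,h)-x$\\[3pt]
decay & $x(1-\hat g)$ & $x'=-gx$\\[3pt]
rectifier & $\frac14[x\vee\hat x+2x(1-\hat g)+x\vee\hat u]$ & $4x'=x(1-2g-x)+u(1-x)$\\[3pt]
cell & $\frac13[x\vee\hat g_++x(1-\hat g_-)+x(1-\hat h)+x^\circ\hat h]$ & $3x'=g_+(1-x)-g_-x+h(x^\circ-x)$\\[3pt]
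hand & $x+\frac14\hat g(1-y-x)+\frac14\hat h(1-x)$ for $x$, & $4\zeta'=(i-1)g\zeta+h(1-i-\zeta)$\\
 & $y+\frac14\hat g(x-y)-\frac14\hat hy$ for $y$ & \\
\bottomrule
\end{tabular}
\end{center}

Here $f:[0,1]^2\to[0,1]$ is affine in each variable, and $x^\circ\in[0,1]$ is a constant. A hand, as of a clock, consists of two bits $x,y$, and its signal is $\zeta=(2x-1)+i(2y-1)$. For a gate, variation of constants gives
\begin{equation}\label{eq:gate}
x(t)=\int_{t-\sqrt t}^te^{s-t}f(g(s),h(s))\,ds+O(e^{-\sqrt t}).
\end{equation}

All our circuits contain the following clock: a decay bit $u$ with $g=u$; a decay bit $u^*$ with $g=b$; a gate $b$ for the product $uu^*$; and a \emph{slow hand} $\eta$ with $g=b$ and $h=0$. The bit $u$ is the one used in all rectifiers. Unless stated otherwise, every bit equals $1$ in both initial words.

\begin{lemma}\label{lem:clock}
Almost surely,
\[
u(t)\sim\frac1t,\qquad|\eta(t)|\asymp(\log t)^{-1/4},\qquad(\arg\eta)'(t)\sim\frac1{4t\log t},\qquad\eta'(t)=O(1/t).
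\]
\end{lemma}

\begin{proof}
For a decay bit $x$, Lemma~\ref{lem:linear}(i) applies with $a_k=1-r_kg_k$. It shows that $x_k\exp(\int_0^{t_k}g)$ has a positive limit. By Lemma~\ref{lem:ode}, we may take for $g$ here either the signal or the step function equal to $g_k$ on $[t_k,t_{k+1})$.

Let $G$ be the integral from $0$ of the step function of $u$. Then $G'e^G\to C>0$, so $e^G\sim Ct$ and $G'\sim1/t$. Hence $u(t)\sim1/t$.

By \eqref{eq:gate}, $b(t)\le(1+o(1))/t$. Now let $G=\int_0^tb$. Then $u^*\sim C^*e^{-G}\ge t^{-2}$, and $u^*(s)/u^*(t)\to1$ uniformly for $s\in[t-\sqrt t,t]$. Using \eqref{eq:gate} again, $G'=b\sim C^*e^{-G}/t$. Hence $e^G\sim C^*\log t$ and $b\sim1/(t\log t)$.

Finally, apply Lemma~\ref{lem:linear}(ii) to the values of $\eta/\sqrt2$ in the successive words, with $a_k=1+r_kb_k(i-1)/4$. It gives $|\eta|\asymp e^{-G/4}$. The last two claims follow from the equation $4\eta'=(i-1)b\eta+O(e^{-t/3})$.
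\end{proof}

Call a function $[0,1]^d\to[0,1]$ \emph{elementary} if it is built from the coordinates and rational constants in $[0,1]$ by the operations
\[
1-x,\qquad xy,\qquad (x+y)/2,\qquad(1-2x)_+.
\]
A vector-valued map is elementary if its coordinates are. Elementary functions are Lipschitz. They include $(x-y)_+=(1-2\cdot\frac{1-x+y}2)_+$ and $x\oplus y:=\min(1,x+y)=1-((1-x)-y)_+$. We write $\osc_tg$ for the oscillation of $g$ on $[t-t^{2/3},t]$.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[a)] The signal $x(t)$ of a rectifier is within $O(t^{-1/5})$ of the range of $(1-2g)_+$ on $[t-\sqrt t,t]$.
\item[b)] Let $f$ be elementary and $\boldsymbol g$ a vector of bits. One can add gates and rectifiers, the last of which satisfies, for every fixed $C$,
\[
x(s)=f(\boldsymbol g(t))+O\bigl(t^{-1/5}+\osc_t\boldsymbol g\bigr),\qquad t-C\sqrt t\le s\le t.
\]
We say that $x$ \emph{computes} $f(\boldsymbol g)$.
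\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $[\gamma_-,\gamma_+]$ be the range in question, put $\delta=t^{-1/5}$, and work on $[t-\sqrt t,t]$. While $x\ge\gamma_++\delta$, we have $4x'\le-\delta^2+O(1/t)$. So $x$ comes down to $\gamma_++\delta$ within time $O(\delta^{-2})=o(\sqrt t)$, and does not exceed this level afterwards.

For the lower bound we may assume $\gamma_->\delta$. While $x\le\gamma_--\delta$, Lemma~\ref{lem:clock} gives $4x'\ge\delta(x+\frac1{2t})$. Also $x+\frac1{2t}\ge\frac1{4t}$. So $x$ reaches $\gamma_--\delta$ within time $O(\delta^{-1}\log t)=o(\sqrt t)$, and does not fall below it afterwards.

b) Use one gate or rectifier for each operation, and argue by induction on the expression for $f$, using \eqref{eq:gate} and part a).
\end{proof}

These estimates are pathwise. They hold however $\boldsymbol g$ is produced, and in particular inside feedback loops.

\subsection{Switches and Latches}

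For $j=0,1,2,3$ let
\[
q_j(\zeta)=\bigl(\re(i^{-j}\zeta)\bigr)_+\bigl(\im(i^{-j}\zeta)\bigr)_+.
\]
This is an elementary function of the two bits of a hand. It is positive exactly when $\arg\zeta\in(j\pi/2,(j+1)\pi/2)$ modulo $2\pi$. Let $q$ be one of these functions. The \emph{switch} $H$ of $q(\zeta)$ is obtained by applying three squaring gates to a bit that computes $q(\zeta)$.

Suppose that $\osc_t\zeta=O(t^{-1/5})$. By Lemma~\ref{lem:elem} and \eqref{eq:gate}, $H(s)=(q(\zeta(t))+O(t^{-1/5}))^8+O(e^{-\sqrt t})$ for $s\in[t-\sqrt t,t]$. For these $s$, therefore,
\begin{equation}\label{eq:switch}
\begin{aligned}
H(s)&=O(t^{-8/5})&&\text{if }q(\zeta(t))=O(t^{-1/5}),\\
H(s)&\ge t^{-1/10}&&\text{if }q(\zeta(t))\ge t^{-1/100}.
\end{aligned}
\end{equation}
The eighth power serves to make the first bound integrable.

A \emph{latch} with data $g$ and switch $H$ is a cell whose inputs $g_+$ and $g_-$ are gates for $Hg$ and $H(1-g)$. We call $h$ its \emph{reset bit} and $x^\circ$ its \emph{reset value}. If no reset is mentioned, then $h=0$. By \eqref{eq:gate},
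\begin{equation}\label{eq:latch}
3x'(t)=\int_{t-\sqrt t}^te^{s-t}H(s)\bigl(g(s)-x(t)\bigr)\,ds+h(t)\bigl(x^\circ-x(t)\bigr)+O(e^{-\sqrt t}).
\end{equation}

\begin{lemma}\label{lem:latch}
Let $x$ be a latch with data $g$ and the switch of $q(\zeta)$. Let $T\le t'\le t''$, and suppose that $\osc_t\zeta=O(t^{-1/5})$ and $h(t)=O(t^{-8/5})$ on $[t',t'']$. Let $J$ be an interval that contains $g([t-\sqrt t,t])$ for every $t\in[t',t'']$ with $q(\zeta(t))>0$.
\begin{enumerate}
\item[a)] On $[t',t'']$, the signal $x$ stays within $O(T^{-3/5})$ of the convex hull of $J\cup\{x(t')\}$. In particular, if $q(\zeta)=0$ throughout, then $x$ is constant up to this error.
\item[b)] If $q(\zeta(t))\ge t^{-1/100}$ throughout $[s,s+\sqrt s]\subset[t',t'']$, then $\dist(x,J)=O(T^{-3/5})$ on $[s+\sqrt s,t'']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the distance from $x$ to any interval containing $J$. By \eqref{eq:switch} and \eqref{eq:latch}, $D'\le O(t^{-8/5})$ almost everywhere. This gives a). On the subinterval in b) we have $D'\le-\frac14t^{-1/10}D+O(t^{-8/5})$, and the integral of $t^{-1/10}$ over this subinterval is of order $s^{2/5}$. This gives b).
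\end{proof}

\subsection{Iterating a Map with Probability One}\label{sec:emul}

\begin{theorem}\label{thm:emul}
Let $\Psi:[0,1]^d\times[0,1]^2\to[0,1]^d$ be elementary, and let $z_0\in[0,1]^d$. There is a circuit, with bits $w$, $\out$ and $\flip$, for which the following holds. Consider any run whose input signal is almost surely $\theta+O(t^{-1/5})$, for a constant $\theta$.
\begin{enumerate}
\item[a)] The average $w_k$ converges almost surely to a uniform random variable $W$ on $[0,1]$.
\item[b)] Define $z_{j+1}=\Psi(z_j,\theta,W)$, and let $o_j$ be the first coordinate of $z_j$. Almost surely, if $o_j$ converges, then $\out_k$ converges to the same limit.
\item[c)] Almost surely, $\flip(t)$ tends to $0$ along one sequence of time intervals and to $1$ along another, and the lengths of these intervals tend to infinity.
\end{enumerate}
The number of bits depends only on $\Psi$. If $z_0$ is rational, the circuit has rational coefficients and can be computed from $\Psi$ and $z_0$.
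\end{theorem}

\begin{proof}
Besides the clock, the circuit has the following parts.
\begin{itemize}
\item For $j=0,\dots,3$, a bit $h_j$ that computes $q_j(\eta)$, and the corresponding switch $H_j$.
\item A \emph{fast hand} $\zeta$, for which $g$ is a gate for $uh_2$, and $h=H_0$.
\item A bit $w$ with $\Phi_w=w$, equal to $0$ in the first word and to $1$ in the second.
\item Two banks of $d$ latches each, the \emph{buffer} and the \emph{state}. The buffer has the switch of $q_0(\zeta)$, and its data are bits that compute $\Psi(\text{state},\text{input},w)$. The state has the switch of $q_2(\zeta)$, and its data are the buffer. The state has reset bit $H_1$ and reset value $z_0$.
\item A latch $\out$ with switch $H_3$, whose data is the first state latch.
\item A cell $\flip$ with $g_+=H_2$, $g_-=H_0$ and $h=0$.
\end{itemize}
The last two sentences of the theorem are clear. The bit $w$ is always copied from the first drawn word, so it is a classical P\'olya urn. This proves a), and Lemma~\ref{lem:ode} gives $w(t)=W+O(e^{-t/3})$.

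By Lemma~\ref{lem:clock}, $\arg\eta$ eventually increases to infinity. An \emph{epoch} is a time interval during which it goes from one multiple of $2\pi$ to the next. An epoch consists of four consecutive \emph{quarters}, numbered $0$ to $3$, and $q_j(\eta)$ vanishes outside quarter $j$. Consider the epoch that starts at a large time $T$. By Lemma~\ref{lem:clock}, $\log t\asymp\log T$ throughout it. On the middle third, in angle, of quarter $j$, we have $q_j(\eta)\asymp(\log T)^{-1/2}$, and $\log t$ increases there by an amount of order $\log T$. Also $\osc_t\eta=O(t^{-1/3})$. So \eqref{eq:switch} gives
\begin{equation}\label{eq:H}
H_j(t)=O(t^{-8/5})\ \text{ outside quarter }j,\qquad\int_{\text{quarter }j}H_j\ge\sqrt T.
\end{equation}
It follows that $\flip=o(1)$ in quarter $1$ and $\flip=1-o(1)$ in quarter $3$. This proves c). We prove b) in four steps.

\smallskip
\emph{Step 1: the motion of the fast hand.} By \eqref{eq:gate} and Lemma~\ref{lem:elem}, the gate for $uh_2$ equals $\beta(t)+O(t^{-6/5})$, where
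\[
\beta(t)=q_2(\eta(t))\int_{t-\sqrt t}^te^{s-t}u(s)\,ds=(1+o(1))\,\frac{q_2(\eta(t))}t.
\]
Put $\varphi(t)=\frac14\int_T^t\beta$. This function vanishes in quarters $0$ and $1$, increases in quarter $2$, and is constant in quarter $3$. Its final value satisfies
\begin{equation}\label{eq:phimax}
\varphi_{\max}\asymp\sqrt{\log T}.
\end{equation}
In quarter $0$ we have $4\zeta'=H_0(1-i-\zeta)+O(t^{-6/5})$. By \eqref{eq:H}, $\zeta=1-i+O(T^{-1/5})$ at the end of this quarter, whatever its value at time $T$. In the other three quarters, $4\zeta'=(i-1)\beta\zeta+O(t^{-6/5})$, and hence
\begin{equation}\label{eq:zeta}
\zeta(t)=(1-i)e^{(i-1)\varphi(t)}+O(T^{-1/5}).
\end{equation}
By \eqref{eq:phimax}, in these quarters $|\zeta|=T^{o(1)}$ and $\arg\zeta=\varphi-\pi/4+o(1)$. If $t$ lies in one of them and $s\in[t-t^{2/3},t]$, then $q_0(\eta(s))=O(t^{-1/3})$. So $H_0(s)=O(t^{-8/5})$ and $\zeta'(s)=O(1/t)$. Thus $\osc_t\zeta=O(t^{-1/3})$, and \eqref{eq:switch} applies to the switches of $\zeta$ in quarters $1$, $2$ and $3$.

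\smallskip
\emph{Step 2: resetting the state.} In quarter $1$ we have $q_2(\zeta)=0$ by \eqref{eq:zeta}. By \eqref{eq:latch}, each state latch satisfies $3x'=H_1(x^\circ-x)+O(t^{-8/5})$ there. By \eqref{eq:H}, the state is $z_0+O(T^{-3/5})$ at the start of quarter $2$.

\smallskip
\emph{Step 3: the iteration.} Let \emph{turn} $j$ be the set of times in quarters $2$ and $3$ at which $\varphi\in[2\pi j,2\pi(j+1)]$. The last turn may be incomplete. Let $\varepsilon_j$ be the distance of the state from $z_j$ at the start of turn $j$. Lemma~\ref{lem:latch} applies to both banks in every turn.

In the first half of turn $j$, where $\varphi\le2\pi j+\pi$, we have $q_2(\zeta)=0$. So the state remains $z_j+O(\varepsilon_j+T^{-3/5})$. Suppose that $q_0(\zeta(t))>0$ at a time $t$ in this half. Then $\varphi(t)\ge2\pi j+\pi/5$. Since $\varphi'=O(1/t)$, the interval $[t-t^{2/3},t]$ lies in the same half. By Lemma~\ref{lem:elem}b), the data of the buffer on $[t-\sqrt t,t]$ are then
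\begin{equation}\label{eq:next}
z_{j+1}+O(\varepsilon_j+T^{-1/5}).
\end{equation}
While $|\varphi-2\pi j-\pi/2|\le1/10$, we have $q_0(\zeta)\ge|\zeta|^2/4\ge t^{-1/100}$. The passage through this range takes a time at least of order $t$. By Lemma~\ref{lem:latch}b), the buffer equals \eqref{eq:next} at the end of the first half.

In the second half, $q_0(\zeta)=0$, so the buffer keeps this value. The same argument with $q_2$ in place of $q_0$ shows that the state equals \eqref{eq:next} at the end of the turn. Therefore $\varepsilon_{j+1}\le C(\varepsilon_j+T^{-1/5})$, where $C$ depends neither on $j$ nor on the epoch. By \eqref{eq:phimax} there are $O(\sqrt{\log T})$ turns. With Step 2, this gives
\[
\max_j\varepsilon_j\le e^{O(\sqrt{\log T})}\,T^{-1/5}=o(1).
\]
By Lemma~\ref{lem:latch}a), throughout turn $j$, complete or not, the first state latch is within $o(1)$ of the segment between $o_j$ and $o_{j+1}$.

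\smallskip
\emph{Step 4: the output.} Suppose that $o_j\to o_\infty$. The index $N=\lfloor\varphi_{\max}/2\pi\rfloor$ of the last turn tends to infinity with $T$, by \eqref{eq:phimax}. For $t$ in quarter $3$, the interval $[t-\sqrt t,t]$ lies in turns $N-1$ and $N$. So the data of $\out$ on it are $o_\infty+o(1)$. By Lemma~\ref{lem:latch}b), $\out=o_\infty+o(1)$ at the end of the epoch. By Lemma~\ref{lem:latch}a), this remains true throughout the next epoch. This proves b).
\end{proof}

We next choose the map to be iterated.

\begin{lemma}\label{lem:program}
\begin{enumerate}
\item[a)] There is a single elementary map $\Psi$ with the following property. For every sequence of continuous functions $f_l:[0,1]^2\to[0,1]$ there is $z_0$ such that the first coordinate of the orbit $z_{j+1}=\Psi(z_j,\theta,w)$ converges to $\lim_lf_l(\theta,w)$, for every $(\theta,w)$ at which this limit exists.
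\item[b)] If $(f_l)$ is a computable sequence of rational constants, then an elementary $\Psi$ and a rational $z_0$ with the same property can be computed from an algorithm for the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Take three registers $(o,s,y)$, initially $(0,0,1)$, and eight instructions. Five of them multiply $y$ by $\theta$, $1-\theta$, $w$, $1-w$ or $1/2$. The sixth replaces $(s,y)$ by $(s\oplus y,1)$. The seventh replaces $(o,s,y)$ by $(s,0,1)$. The eighth does nothing. Each instruction is an elementary map.

By Bernstein's approximation theorem, $f_l$ is uniformly within $1/l$ of a finite sum of products of the five factors above. A finite list of instructions computes this sum, truncated at $1$, and then writes it into $o$. Concatenating these lists gives an infinite program $\iota_1,\iota_2,\ldots\in\{0,\dots,7\}$, under which $o$ converges to $\lim f_l(\theta,w)$ whenever this limit exists.

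a) Add a fourth register $x$, initially $\sum_{j\ge1}2\iota_j16^{-j}$. Then $16x\in[2\iota_1,2\iota_1+1]$, and $16x-2\iota_1$ encodes the rest of the program in the same way. For an integer $a\in[-1,15]$, the function $L_a(x)=\min(1,(16x-a)_+)$ is elementary: it is the constant $1$ if $a=-1$, and otherwise the $16$-fold $\oplus$-sum of $(x-a/16)_+$. The function $\chi_\iota=(L_{2\iota-1}-L_{2\iota+1})_+$ takes at $x$ the value $1$ if $\iota=\iota_1$, and $0$ otherwise. Let $\Psi_\iota$ execute instruction $\iota$ and replace $x$ by $L_{2\iota}(x)$. Then $\Psi=\bigoplus_\iota\chi_\iota\Psi_\iota$ executes the program.

b) Now the program can be chosen computable. So it is emitted by a machine with finitely many control states and counters, whose operations are increment, decrement and a test for zero \cite{Minsky}. Let the machine emit the eighth instruction at each step at which it has nothing else to emit. Represent the control state by indicator coordinates, and a counter with value $n$ by $x=2^{-n}$. The three operations become $x/2$, $x\oplus x$ and $(2x-1)_+$. As in a), one step of the machine, together with the emitted instruction, is a $\oplus$-sum of products of elementary functions.
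\end{proof}

\subsection{Running a Circuit inside the Walk}\label{sec:embed}

We first explain how a step can carry a word. Let a finite set of \emph{labels} be given, each with a prescribed real mean. A \emph{code} assigns to each label a law on $\Z$ with that mean, such that the supports are finite and pairwise disjoint.

One can always find a code in which each support consists of four points of $(1+3\Z)\setminus\{1,-2\}$, and all the laws have the same variance $V$. To do so, first choose two-point laws with the right means and disjoint supports, and an integer $V$ larger than their variances. Then choose two-point laws with the same means, with new disjoint supports and with variances larger than $V$. Finally, mix the two laws of each label so as to get variance $V$. Rational means give a rational code.

A step determines its label. We may therefore describe a rule in terms of labels, with the understanding that each new step is drawn from the code of its label. Given all the labels, the steps are then independent.

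Now fix a circuit and $m\ge2$ forgetful channels. The labels are the words, called \emph{live}, and one more label, called \emph{dead}. The first two labels are the initial words. The rule is as follows.
\begin{itemize}
\item If no channel returns a live step, the new step is dead.
\item If exactly one does, its word is copied, with the input bit set to $0$.
\item If at least two do, the first two are used for an active update, and the input bit is set to $1$.
\end{itemize}
Let $N_n$ be the number of live steps up to time $n$. Let $\rho(p)$ be the largest fixed point in $[0,1]$ of $\psi(x)=1-(1-px)^m$. It is positive exactly when $p>1/m$.

\begin{lemma}\label{lem:embed}
There is an increasing homeomorphism $\theta:(1/m,1)\to(0,1)$, equal to $2p-1$ when $m=2$, such that the following holds for each $p\in(1/m,1)$. Almost surely $N_n/n\to\rho(p)$. Given the set of live times, the live words form a run of the circuit with $r_k\to\theta(p)$, and its input signal is $\theta(p)+O(t^{-1/5})$. Moreover, $\rho(p)\asymp mp-1$ on $(1/m,1)$.
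\end{lemma}

\begin{proof}
The number of channels that return a live step at time $n+1$ is binomial with parameters $m$ and $s=pN_n/n$. These numbers, and hence $(N_n)$, evolve independently of the contents of the words. The returned live steps are independent and uniform among the live steps. Put $G(s)=\sum_{j=0}^{m-1}(1-s)^j$. Given the set of live times, the updates are active independently of each other, with probabilities
\[
r(s)=1-\frac{ms(1-s)^{m-1}}{1-(1-s)^m}=1-\frac{m(1-s)^{m-1}}{G(s)}.
\]
So the live words form a run.

As in Lemma~\ref{lem:ode}, the proportion $x_n=N_n/n$ follows the scalar equation $x'=\psi(x)-x+O(e^{-t/3})$, with $t=\log n+O(1)$. It therefore converges to $0$ or to $\rho$. If it converged to $0$, then $a_n=\psi(x_n)/x_n$ would tend to $mp>1$, and Lemma~\ref{lem:linear}(i) would give $x_n\to\infty$. So $x_n\to\rho$. By strict concavity $\psi'(\rho)<1$, and hence $x_n=\rho+O(n^{-c})$ for some $c\in(0,1/3)$.

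Put $\theta(p)=r(p\rho(p))$. Then $r_k=\theta(p)+O(k^{-c})$, and the same estimate holds almost surely for the average of the input bit. Since $k\ge e^{t_k}$, this is more than we need.

Finally, for $s=p\rho(p)$ the equation $\psi(\rho)=\rho$ reads $p=1/G(s)$. We have $G(0)=m$, $G(1)=1$ and $G'<0$ on $[0,1]$. So $p\mapsto s$ is an increasing diffeomorphism from $[1/m,1]$ onto $[0,1]$, and $\rho=s/p\asymp mp-1$. The function $r(s)=1-m/\sum_{j<m}(1-s)^{-j}$ increases from $0$ to $1$. For $m=2$ we get $s=2-1/p$ and $\theta=s/(2-s)=2p-1$.
\end{proof}

\begin{remark}\label{rem:reverse}
A rule for two forgetful channels with $A\subset1+3\Z$ can be simulated with reversing channels. Since $A\cap(-A)=\emptyset$, a reversed value $y$ can be recognized. Treat it as $\partial$ with probability $1/4$ and as $-y$ otherwise, and ignore all channels after the second. The resulting walk with parameter $p\in(0,1)$ has the law of the forgetful walk with parameter $(3+p)/4\in(3/4,1)$.
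\end{remark}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\Gamma_n$ be the empirical law of $X_1,\dots,X_n$. For $x\in[0,\infty)^A$ put
\[
F_p(x)=\sum_{y\in(A\cup\{\partial\})^m}R(y)\prod_{j=1}^m\bar x(y_j),\qquad\bar x(a)=px(a),\quad\bar x(\partial)=1-p.
\]
The conditional law of $X_{n+1}$ is $F_p(\Gamma_n)$, so $\Gamma_n-\frac1n\sum_{k<n}F_p(\Gamma_k)\to0$ almost surely. The map $F_p$ is continuous and increasing in each coordinate. Hence the coordinatewise lower limit $\ell$ of $\Gamma_n$ satisfies $\ell\ge F_p(\ell)$. By iteration,
\begin{equation}\label{eq:liminf}
\liminf_n\Gamma_n\ge\gamma_p:=\lim_jF_p^{\,j}(0)\qquad\text{for every }p\in(0,1).
\end{equation}
The total mass of $\gamma_p$ is the least nonnegative root of $q=(1-p+pq)^m$, which is $1-\rho(p)$. For $p\le1/m$ this equals $1$, so $\Gamma_n\to\gamma_p$, and $v(p)$ is the mean of $\gamma_p$.

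Expanding the iterates gives a sum over the finite subtrees $\mathfrak t$ of the $m$-ary tree that contain the root. Such a tree has $|\mathfrak t|-1$ edges and $(m-1)|\mathfrak t|+1$ absent children. Thus
\begin{equation}\label{eq:trees}
\gamma_p=\frac{1-p}{p}\sum_{\mathfrak t}\bigl(p(1-p)^{m-1}\bigr)^{|\mathfrak t|}\nu_{\mathfrak t}.
\end{equation}
Here $\nu_{\mathfrak t}$ is the law obtained at the root by applying $R$ recursively, with $\partial$ for absent children; it does not depend on $p$. Since $p(1-p)^{m-1}$ increases strictly on $(0,1/m)$, the power series in \eqref{eq:trees} is evaluated inside its disc of convergence there. This proves analyticity. As $\gamma_p$ is the least nonnegative fixed point of $F_p$, it is semialgebraic by the Tarski--Seidenberg theorem. For $m=1$ it solves an invertible linear system with coefficients affine in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
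\emph{Necessity.} The law of $S_n/n$ is continuous in $p$, so a realized family is of Baire class one. Also $|\Lambda_p|\le\max_{a\in A}|a|$. This settles b).

For a), both $(1-p)/p$ and $p(1-p)^{m-1}$ decrease on $[1/m,1)$. So \eqref{eq:trees} gives $\gamma_p\le\gamma_{1/m}$. By \eqref{eq:liminf}, each limit point of $\Gamma_n$ also dominates $\gamma_p$, which has mass $1-\rho(p)$. Each limit point is therefore within total variation distance $\rho(p)$ of $\gamma_{1/m}$. Since $\rho(p)\asymp mp-1$, we obtain \eqref{eq:support} with $v_0=v(1/m)$.

\emph{Sufficiency in a).} Choose $K'>0$ with $K(mp-1)\le K'\rho(p)$ for all $p$. For $\theta=\theta(p)$, let $\nu_\theta$ be the image of $\mu_p$ under the map
\[
x\mapsto\frac12+\frac{x-v_0}{2K'\rho(p)}.
\]
It is a law on $[0,1]$. Applying the same map to $\mu_{l,p}$, and then projecting onto $[0,1]$, we get laws $\nu_{l,\theta}$ that are weakly continuous in $\theta\in(0,1)$ and converge to $\nu_\theta$. Let $Q_l(\theta,\cdot)$ and $Q(\theta,\cdot)$ be the quantile functions of $\nu_{l,\theta}$ and $\nu_\theta$. Let $\theta_l$ be the projection of $\theta$ onto $[\frac1{l+2},1-\frac1{l+2}]$, and define
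\[
f_l(\theta,w)=\int_0^1Q_l\Bigl(\theta_l,\Bigl(1-\frac1l\Bigr)w+\frac sl\Bigr)\,ds,\qquad(\theta,w)\in[0,1]^2.
\]
Weak convergence of laws on $[0,1]$ implies convergence of their quantile functions at continuity points of the limit, and hence in $L^1$. So $f_l$ is continuous. By monotonicity, for $\theta\in(0,1)$ we have $f_l(\theta,w)\to Q(\theta,w)$ at every continuity point $w\in(0,1)$ of $Q(\theta,\cdot)$.

Take the circuit given by Lemma~\ref{lem:program}a) and Theorem~\ref{thm:emul}, and the rule of Section~\ref{sec:embed}. Give the dead label the mean $v_0$, and give a word the mean $v_0+K'(2\,\out-1)$. For each $p\in(1/m,1)$, Lemma~\ref{lem:embed}, Theorem~\ref{thm:emul} and the strong law for the steps given their labels yield
\[
\frac{S_n}n\longrightarrow v_0+K'\rho(p)\bigl(2Q(\theta(p),W)-1\bigr)\qquad\text{almost surely}.
\]
Since $W$ is uniform, the limit has law $\mu_p$. The map $\Psi$ is fixed and each label uses four integers, so $|A|$ is an absolute constant.

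\emph{Sufficiency in b).} Reindex the family by $(3+p)/4\in(3/4,1)$, and extend it by $\delta_0$ to $(1/2,1)$. The extension is of Baire class one, as one sees by mixing the approximating laws with $\delta_0$ using continuous cutoffs. It satisfies \eqref{eq:support} with $m=2$ and $v_0=0$. Now apply a) and Remark~\ref{rem:reverse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The set in question is where the Baire class one function $p\mapsto\int\min(1,x^2)\,d\mu_p$ is positive, so it is an $F_\sigma$ set. Conversely, let $E_1,E_2,\dots$ be closed in $I$. The function $v=\sum_j2^{-j}\mathbf 1_{E_j}$ is upper semicontinuous, hence of Baire class one, and it is positive exactly on $\bigcup_jE_j$. Apply Theorem~\ref{thm:class} to the point masses at $(mp-1)v(p)$ or at $v(p)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
By Remark~\ref{rem:reverse}, and since channels can be ignored, it suffices to treat two forgetful channels. Then $\theta=2p-1>1/2$. Put
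\[
\beta(p)=\frac{1-\kappa(p)}{2\theta}\in[0,1),\qquad o_\infty(p)=\frac{1-\beta(p)^{1/8}}2+\frac12\mathbf 1_{\{\kappa(p)=1\}}.
\]
The set $\{\kappa=1\}$ and its complement are both $F_\sigma$ sets, so $o_\infty$ is of Baire class one. Lemma~\ref{lem:program}a), Theorem~\ref{thm:emul} and Lemma~\ref{lem:embed} give a circuit with $\out\to o_\infty(p)$ almost surely, for each $p\in I$.

Add a rectifier with $g=\out$, followed by three squaring gates, and call the last of these $B$. By Lemma~\ref{lem:elem}a) and \eqref{eq:gate}, $B\to\beta(p)$. If $\kappa(p)=1$, then $\out\to1$, so that $(1-2\,\out)_+$ eventually vanishes, and $B(t)=O(t^{-8/5})$.

Add one more bit $\sigma$, with $\Phi_\sigma=\sigma(1-\hat B)+(1-\sigma)\hat B$. Let $\xi_k$ be the value of $2\sigma-1$ in the $k$th live word, and let $Z_k=\xi_1+\dots+\xi_k$. We condition on the set of live times. Then
\[
\E(\xi_{k+1}\mid\F_k)=a_k\frac{Z_k}k,\qquad a_k=1-2r_kB_k\longrightarrow\kappa(p)\quad\text{almost surely}.
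\]
Code each word with mean $2\sigma-1$ and variance $V$. Code the dead label by $\frac23\delta_1+\frac13\delta_{-2}$, which has mean $0$ and variance $2$. Then
\begin{equation}\label{eq:decomp}
S_n=Z_{N_n}+Y_n,
\end{equation}
where, given all the labels, $Y_n$ is a sum of independent bounded centered variables with total variance $VN_n+2(n-N_n)$. In particular, almost surely $Y_n=o(n^{1/2+\epsilon})$ for every $\epsilon>0$.

If $1/2<\kappa(p)<1$, Lemma~\ref{lem:linear}(ii) gives $|Z_k|=k^{\kappa(p)+o(1)}$, and b) follows from \eqref{eq:decomp}. If $\kappa(p)=1$, then $\sum(1-a_k)/(k+1)<\infty$, because $B(t)$ is integrable. So $Z_k/k$ has a nonzero limit, and c) follows.

Now let $\kappa=\kappa(p)<1/2$, and put $e_{k+1}=\xi_{k+1}-a_kZ_k/k$. By the strong law for $(e_k)$, the quantity $L=\limsup|Z_k|/k$ satisfies $L\le\kappa L$. So $L=0$, and $\E(e_{k+1}^2\mid\F_k)\to1$ almost surely. Define
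\[
Z_2^\circ=Z_2,\qquad Z^\circ_{k+1}=(1+\kappa/k)Z_k^\circ+e_{k+1}.
\]
Then $\E(Z_k^\circ)^2=O(k)$. The martingale central limit theorem \cite[Corollary~3.1]{HallHeyde} shows that $Z_k^\circ/\sqrt k$ converges in law to $N(0,1/(1-2\kappa))$.

The difference $D_k=Z_k-Z_k^\circ$ satisfies $D_{k+1}=(1+a_k/k)D_k+(a_k-\kappa)Z_k^\circ/k$. Fix $\alpha\in(\kappa,1/2)$ and $0<\epsilon<\alpha-\kappa$. On the event that $|a_k-\kappa|\le\epsilon$ for all $k\ge N$, we have
\[
|D_k|\le C\Bigl(\frac kN\Bigr)^\alpha|D_N|+C\epsilon\sum_{j=N}^{k-1}\Bigl(\frac kj\Bigr)^\alpha\frac{|Z_j^\circ|}j.
\]
The expectation of the right side is at most $o(\sqrt k)+C'\epsilon\sqrt k$, with $C'$ independent of $N$ and $\epsilon$. The probability of the event tends to $1$ as $N\to\infty$. Hence $D_k/\sqrt k\to0$ in probability. By \eqref{eq:decomp} and the conditional central limit theorem for $Y_n$,
\[
\frac{S_n}{\sqrt n}\stackrel d\longrightarrow N\Bigl(0,\ \frac{\rho}{1-2\kappa}+\rho V+2(1-\rho)\Bigr).
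\]

The same proof applies after conditioning on any finite initial segment of the walk. So, given any such segment, the event that $S_n>0$ infinitely often has probability at least $1/2$. By L\'evy's zero--one law this event is almost sure, and so is its counterpart for $S_n<0$. The steps are bounded, so the walk visits a fixed bounded interval infinitely often. From each point of that interval, a bounded number of steps equal to $1$ or $-2$ leads to the origin. Each of these two steps always has conditional probability at least $(1-p)^2/3$. Recurrence follows from the conditional Borel--Cantelli lemma.

For the last assertion of the theorem, let $\kappa$ take the values $0$, $3/4$ and $1$ on the three sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $(\omega_n)$ be the steps of the walk of \cite{Saha,MRS}, and let $x_n$ and $y_n$ be the averages of $\omega_k$ and of $|\omega_k|$ over $k\le n$. Put $\lambda=2p-1$. By \cite[Theorems~2.1 and~4.2]{MRS}, for $p>7/8$ the pair $(x_n,y_n)$ converges almost surely to $(\pm c_p,\theta)$, where $\theta=2-1/\lambda\in(2/3,1)$ and the two signs are equally likely. The drift of this pair is
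\[
\Bigl(\lambda x(2-y)-x,\ \ y-\tfrac32y^2+\tfrac12\lambda^2x^2\Bigr).
\]
At either limit, its Jacobian has trace $1-3\theta<0$ and determinant $\lambda^3c_p^2>0$. By Lemma~\ref{lem:ode} and linearization, $y_n=\theta+O(n^{-c})$ for some $c>0$.

Take $K>0$ with $|v(p)|\le K\lambda c_p$ for all $p$. Since $p\mapsto\theta$ is a homeomorphism, Lemma~\ref{lem:program}a) and Theorem~\ref{thm:emul} give a circuit for which, with input $\theta$,
\[
\out\longrightarrow\frac12+\frac{v(p)}{2K\lambda c_p}.
\]
Use labels $(\omega,\epsilon,\text{word})$, with $\omega\in\{-1,0,1\}$ and $\epsilon=\pm1$. Code the labels with $\epsilon=1$ in $1+3\Z$, with mean $K$. Code $(-\omega,-1,\text{word})$ by the reflection of the code of $(\omega,1,\text{word})$. Reversing a step then changes the signs of $\omega$ and $\epsilon$, and keeps the word.

Suppose that the two returned labels have first entries $\omega$ and $\hat\omega$. The new first entry is $\sgn(\omega+\hat\omega)$. The new word is formed by an active update, and its input bit is $|\sgn(\omega+\hat\omega)|$. The new $\epsilon$ is a random sign with mean $\omega(2\,\widehat{\out}-1)$. In the first two labels, all the entries $\omega$ and $\epsilon$ are independent fair signs.

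This rule is symmetric. The first entries form the walk $(\omega_n)$, and the words form a run with $r_k=1$. Since the two channels are independent, $\E(X_{n+1}\mid\F_n)=K\lambda x_n(2\,\out_n-1)$. This converges to $\pm v(p)$, with a fair sign, and hence so does $S_n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
a) A deterministic velocity is the limit of $\E S_n/n$, which is a computable sequence of rationals. This holds for both kinds of channels. By Remark~\ref{rem:reverse}, it suffices to give the remaining constructions for forgetful channels.

Let $v$ be limit-computable, and take an integer $K'$ with $K'\rho(p)>|v|$. The number $\rho(p)$ is algebraic, so $\frac12+v/(2K'\rho(p))$ is the limit of a computable sequence of rationals in $[0,1]$. Use Lemma~\ref{lem:program}b) in the proof of Theorem~\ref{thm:class}a), with $v_0=0$. The resulting rule is rational and has velocity $v$.

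b) Given a Turing machine, let $f_l=1$ if it halts within $l$ steps, and $f_l=0$ otherwise. From Lemma~\ref{lem:program}b) and Theorem~\ref{thm:emul} we compute a rational circuit with $\out\to\lim f_l$. Add a gate $x$ for the product $\out\cdot\flip$. If the machine does not halt, then $x\to0$. If it halts, then $x$ tends to $0$ and to $1$ along two sequences of intervals whose lengths tend to infinity.

Give each word its value of $x$ as mean, and give the dead label the mean $0$. Then $S_n/n=\rho(p)x_{N_n}+o(1)$. This converges almost surely if the machine does not halt, and diverges almost surely if it does. An algorithm as in b) would therefore solve the halting problem.

c) Use two of the channels, and fix a rational $o_*\in(0,1/2)$ with $0<1-2\theta(1-2o_*)^8<1/2$. Let $f_l=o_*$ if the machine halts within $l$ steps, and $f_l=1$ otherwise. Use the resulting circuit in the proof of Theorem~\ref{thm:phase}. The rule is rational and can be computed from the machine. The walk is diffusive and recurrent if the machine halts, and ballistic if it does not.
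\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
The frequencies of the words never converge, because the circuit is restarted forever. We therefore confine the circuit to a vanishing fraction of the urn. Take the circuit and the bit $x$ from the proof of Theorem~\ref{thm:undec}b). The colors are the words, called live, together with two dead colors, black and white. The urn starts with the two initial words. The added ball is determined as follows.
\begin{itemize}
\item If the second drawn ball is dead, the first is copied.
\item If both are live, then with probability $1/2$ an active update is performed, with input bit $1$. Otherwise a white ball is added.
\item If the first is dead and the second is live, the added ball is black if $\hat x=1$, and white otherwise.
\end{itemize}

Let $N_n$ be the number of live balls among the first $n$, and put $\lambda_n=N_n/n$. The next ball is live with probability $\lambda_n(1-\lambda_n/2)$. The argument used for $u$ in Lemma~\ref{lem:clock} gives $\lambda_n\sim2/\log n$. Given the live times, the live words form a run with constant input. Its activity probabilities are values of $\lambda_n/(2-\lambda_n)$, so $r_k\sim1/\log k$. Thus $\sum r_k/k=\infty$, and Theorem~\ref{thm:emul} applies.

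The proportion $y_n$ of black balls satisfies
\[
y_{n+1}=y_n+\frac{\lambda_n\bigl((1-\lambda_n)x_{N_n}-y_n\bigr)+e_{n+1}}{n+1},
\]
with bounded martingale differences $e_{n+1}$. In the time scale $\sum_{j<n}\lambda_j/(j+1)$, the proof of Lemma~\ref{lem:ode} gives $y'=x-y+o(1)$. Up to additive errors $o(1)$, the increments of this time and of the circuit time $t_{N_n}$ are both comparable to those of $\log\log n$. So long intervals in one time scale are long in the other.

If the machine does not halt, then $y_n\to0$, and the composition converges almost surely to the point mass at white. If it halts, then almost surely $\liminf y_n=0$ and $\limsup y_n=1$. This completes the proof.
\end{proof}

\end{document}
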